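# Which phase-space maps have sparse quantizations?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the quasi-isometries $\chi$ of $\mathbb R^{2d}$ for which some invertible operator on $L^2(\mathbb R^d)$ has its Gabor matrix concentrated along the graph of $\chi$. They are exactly the maps that preserve the symplectic area of closed curves up to an error proportional to length. Every such map, in particular every bi-Lipschitz canonical transformation, has an invertible quantization with Gaussian decay and a unitary quantization that decays faster than every exponential. No smoothness, generating function or Hamiltonian flow is needed. We deduce a factorization theorem for sparse operators and compute the outer $*$-automorphism group of $\operatorname{Op}S^0_{0,0}$.

## 1. Introduction

Let $n=2d$ and $H=L^2(\mathbb R^d)$. For $z=(x,\xi)$ put
$$f_z(t)=\rho(z)f(t)=e^{2\pi i\xi\cdot(t-x/2)}f(t-x).$$
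Then $\rho(z)\rho(z')=e^{i\pi\sigma(z,z')}\rho(z+z')$, where $\sigma(z,z')=\xi\cdot x'-\xi'\cdot x$. Let $g(t)=2^{d/4}e^{-\pi|t|^2}$, so that
$$|\langle g_z,g_w\rangle|=e^{-\pi|z-w|^2/2},\qquad f=\int\langle f,g_z\rangle g_z\,dz. \tag{1}$$
A bounded operator $T$ has **decay $\nu(r)$ along** a map $\chi:\mathbb R^n\to\mathbb R^n$ if
$$|\langle Tg_z,g_w\rangle|\le C\,\nu(|w-\chi(z)|)\qquad(z,w\in\mathbb R^n).$$
*Rapid decay* means decay $(1+r)^{-N}$ for every $N$.

### Previous results

Cordero, Nicola and Rodino [CNR1] proved that a Fourier integral operator
$$Tf(x)=\int e^{2\pi i\Phi(x,\eta)}a(x,\eta)\hat f(\eta)\,d\eta \tag{2}$$
with nondegenerate phase and amplitude of Gevrey order $s\ge1$ has decay $e^{-\varepsilon r^{1/s}}$ along its canonical transformation. They asked whether one can pass the barrier $s=1$. They did so for quadratic phases. They also showed that for $\Phi=x\eta+\varphi(x)$ and $a=1$, passing it forces $\varphi$ to be quadratic.

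The best results I know for unitary operators are the following.

- For linear symplectic maps, the metaplectic operators have Gaussian decay. See [CGPT] for recent quantitative estimates.
- For flows of Hamiltonians with bounded derivatives of all orders $\ge2$, the Schrödinger propagators have rapid decay (Tataru [Ta], Bony [Bo]).
- For analytic Hamiltonians of this type, the propagators have decay $e^{-\varepsilon r}$ for some $\varepsilon>0$ [CNR3].

Cordero, Gröchenig, Nicola and Rodino [CGNR] take decay along $\chi$ as the definition of a Fourier integral operator, for any *tame* $\chi$, meaning a symplectomorphism with bounded derivatives of all positive orders. They prove that these operators are closed under products and inverses.

This leaves a basic question: along which maps does an *invertible* operator decay, and how fast can it decay? Symbolic calculus does not help, since there is no small parameter. Flows do not reach all tame maps either. For example, $z\mapsto e^{i\log\langle z\rangle}z$ on $\mathbb C=\mathbb R^2$ turns tangent vectors through unbounded angles, which a Hamiltonian with bounded Hessian cannot do in finite time. To my knowledge, existence was not known for general tame maps, and no characterization was known.

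### Results

A *quasi-isometry* is a map $\chi:\mathbb R^n\to\mathbb R^n$, not necessarily continuous, whose image meets every ball of radius $C$ and which satisfies
$$L^{-1}|z-z'|-C\le|\chi(z)-\chi(z')|\le L|z-z'|+C. \tag{3}$$
Quasi-isometries modulo bounded distance form a group.

**Definition.** A quasi-isometry $\chi$ is **coarsely symplectic** if there is a $C$ such that
$$\Big|\sum_{j=1}^N\sigma(\chi(z_{j-1}),\chi(z_j))-\sum_{j=1}^N\sigma(z_{j-1},z_j)\Big|\le CN \tag{4}$$
for every closed polygon $z_0,\dots,z_N=z_0$ with $|z_j-z_{j-1}|\le1$.

**Theorem A.** *For a quasi-isometry $\chi$ satisfying (3), the following are equivalent.*

*(a) $\chi$ is coarsely symplectic.*

*(b) Some invertible operator on $H$ has decay $(1+r)^{-\theta}$ along $\chi$, for some $\theta>2d$.*

*(c) Some invertible operator has decay $\exp(-r^2/(1+L^2))$ along $\chi$.*

*(d) Some unitary operator has decay $e^{-Nr}$ along $\chi$ for every $N$.*

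*These conditions hold for every bi-Lipschitz homeomorphism whose derivative is symplectic almost everywhere. Moreover, every unitary with the decay in (b) is a norm limit of operators as in (c), and also of unitaries as in (d).*

Thus the barrier in [CNR1] depends on the choice of amplitude and is not imposed by the canonical transformation. Every Schrödinger propagator above, even with a non-analytic Hamiltonian, is a norm limit of unitaries that decay faster than every exponential along the same map.

**Corollary B.** *Let $\chi$ be coarsely symplectic and let $U$ be as in (d).*

1. *An operator has rapid decay along $\chi$ if and only if it equals $Ua^w$ for a Weyl symbol $a\in S^0_{0,0}$.*
2. *Let $s\ge1$. An operator has decay $e^{-\varepsilon r^{1/s}}$ along $\chi$ for some $\varepsilon>0$ if and only if it equals $Ua^w$ with $|\partial^\alpha a|\le C^{|\alpha|+1}(\alpha!)^s$.*
3. *Let $\Phi$ be real, with bounded derivatives of all orders $\ge2$ and $|\det\partial^2_{x\eta}\Phi|\ge\delta>0$. For some $a\in S^0_{0,0}$, the operator (2) is invertible on $H$ and has Gaussian decay. For some $a\in S^0_{0,0}$, it is unitary and decays faster than every exponential.*

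The next result is an analogue for $S^0_{0,0}$ of the Duistermaat–Singer theorem [DS]. Here neither a phase-space map nor sparsity is assumed.

**Theorem C.** *The $*$-automorphisms of $\Psi=\operatorname{Op}S^0_{0,0}$ are exactly the conjugations by unitaries with rapid decay along a coarsely symplectic map. This gives a group isomorphism*
$$\operatorname{Aut}(\Psi)/\operatorname{Inn}(\Psi)\ \cong\ \{\text{coarsely symplectic maps}\}/\text{bounded distance}.$$

**Remarks.**

1. Gaussian decay is the best possible order. The function $w\mapsto e^{\pi|w|^2/2}|\langle Tg_z,g_w\rangle|$ is the modulus of an entire function. By Liouville's theorem, decay $e^{-cr^2}$ with $c>\pi/2$ forces $T=0$.
2. Preserving volume is not enough, even very near the identity. For $d=2$, the map $(x,\xi)\mapsto(x,\xi_1,\xi_2+\log\langle x_1\rangle)$ is smooth, bi-Lipschitz and volume preserving. On the boundary of the square $[0,R]^2\times\{0\}$, the left side of (4) is $2R\log R+O(R)$. So (b) fails for this map.
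3. I do not prove that exact unitarity and Gaussian decay can be had simultaneously. Theorem A gives Gaussian decay with $\|T^*T-1\|$ arbitrarily small.

### Method

We regard $H$ as a projective module over the uniform Roe algebra of $\mathbb Z^n$, and $\chi$ produces a second such module. An index identifies their $K$-theory classes with line bundles, and these are isomorphic exactly when (4) holds. A cancellation argument turns equality of classes into an operator. An Oka principle then improves the decay while keeping the operator unitary.

Besides standard $K$-theory and Hilbert modules [Bl], the proof of Theorem A uses results of Kasparov, Rieffel, Serre and Graves, each stated where it is needed. The cancellation strategy follows Bass and Rieffel [Ri2]. Section 6 adapts the Cartan–Grauert gluing method; see [Bost] for its noncommutative form and [Ku] for its use with Wannier functions. Lemma 1 is a version of the known duality between linear isoperimetric inequalities and bounded primitives [Si]. Related results without symplectic structure are Whyte's criterion for a quasi-isometry to be close to a bijection [Wh], the description of outer automorphisms of Roe algebras [MV], and the computation of the abstract $K$-groups in [FA].

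## 2. Coarsely symplectic maps

From now on $x,y,z,w$ denote points of $\mathbb R^n$. Fix a real $\phi\in C_c^\infty(\mathbb R^n)$ with $\sum_{k\in\mathbb Z^n}\phi(x-k)^2=1$.

Consider a closed polygon with $N$ bounded steps. Moving its vertices by bounded vectors $b_j$ changes $\sum\sigma(z_{j-1},z_j)$ by
$$\sum\sigma(b_j,z_{j+1}-z_{j-1})+\sum\sigma(b_{j-1},b_j)=O(N).$$
Inserting boundedly many nearby vertices in each step also changes it by $O(N)$, because
$$\sigma(x,y)+\sigma(y,z)+\sigma(z,x)=\sigma(y-x,z-x).$$
In particular (4) is unaffected by bounded perturbations of $\chi$.

Replacing $\chi$ by $\sum_k\phi(x-k)^2\chi(k)$, **we assume through Section 6 that $\chi$ is smooth and Lipschitz**, except in Lemma 2. We choose a smooth Lipschitz quasi-inverse $\psi$ in the same way. Linear homotopies from $\psi\chi$ and $\chi\psi$ to the identity show that $\chi$ is a proper homotopy equivalence. Hence $\deg\chi=\pm1$.

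Put $\kappa(x,y)=\sigma(\chi(x),\chi(y))-\sigma(x,y)$. Both $\tau=\sigma$ and $\tau=\kappa$ are continuous and antisymmetric, and satisfy
$$|\tau(x,y)+\tau(y,z)+\tau(z,x)|\le C|y-x||z-x|. \tag{5}$$
Let $\alpha=\sigma(x,dx)$ and $\omega=d\alpha$, a constant symplectic form.

**Lemma 1.** *The following are equivalent, and they imply $\deg\chi=1$.*

*(i) $\chi$ is coarsely symplectic.*

*(ii) There is a smooth real $S$ with $|S(x+h)-S(x)-\kappa(x,x+h)|\le C|h|$ for all $x$ and all $|h|\le1$.*

*(iii) For some integer $m\ge1$ there is a function $u$ with $|u|=1$ and*
$$\sup_x|u(x+h)-e^{i\pi m\kappa(x,x+h)}u(x)|\to0\quad\text{as }h\to0.$$

*Proof.* (i)⇒(ii). With $C$ from (4), let $\hat S(k)$ be the infimum of $\sum_j(\kappa(k_{j-1},k_j)+C)$ over nearest-neighbour paths from $0$ to $k$ in $\mathbb Z^n$. Closed paths have nonnegative sum, so $\hat S$ is finite. For neighbours $k,l$, the definition and antisymmetry give
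$$|\hat S(l)-\hat S(k)-\kappa(k,l)|\le C.$$
Put $S_k(x)=\hat S(k)+\kappa(k,x)$. By (5), for $k,l$ within a fixed distance of $x$,
$$S_k(x)-S_l(x)=O(1),\qquad S_k(x+h)-S_k(x)-\kappa(x,x+h)=O(|h|).$$
Hence $S(x)=\sum_k\phi(x-k)^2S_k(x)$ satisfies (ii).

(ii)⇒(iii). Take $m=1$ and $u=e^{i\pi S}$.

(iii)⇒(i). The function $u$ is continuous, so $u=e^{i\pi mS}$ with $S$ real and continuous. For some $\delta>0$ and all $|h|\le\delta$, the number $S(x+h)-S(x)-\kappa(x,x+h)$ lies within $1/(2m)$ of $(2/m)\mathbb Z$. It is continuous in $h$ and vanishes at $h=0$, so its modulus is at most $1$. Subdivide each step of a closed polygon into $\lceil1/\delta\rceil$ equal steps and sum. The values of $S$ cancel, and (4) follows.

Finally, (ii) implies that $\chi^*\alpha-\alpha-dS$ is bounded. Since $\chi^*\omega$ is bounded and closed, $\chi^*\omega^d-\omega^d$ is the differential of a bounded form. Integrate against $\phi(\chi(x)/R)^2$ and use Stokes' theorem:
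$$\deg\chi\cdot R^n\int\phi^2\omega^d=\int\phi(\chi/R)^2\omega^d+O(R^{n-1}).$$
Orienting $\mathbb R^n$ by $\omega^d$ and letting $R\to\infty$ excludes $\deg\chi=-1$. ∎

**Lemma 2.** *A bi-Lipschitz homeomorphism $\chi$ with $\chi^*\omega=\omega$ almost everywhere is coarsely symplectic.*

*Proof.* Let $\chi_\epsilon$ be mollifications of $\chi$. They are uniformly Lipschitz, and $\chi_\epsilon^*\omega\to\omega$ in $L^1_{\rm loc}$. Let a polygon as in (4) bound a piecewise linear chain $\Sigma$. Uniformly for $|v|\le1$ and $\epsilon\le1$,
$$\sum_j\kappa(z_{j-1},z_j)+O(N)=\int_{\partial\Sigma+v}(\chi_\epsilon^*\alpha-\alpha)=\int_{\Sigma+v}(\chi_\epsilon^*\omega-\omega).$$
The average of the right side over $v$ tends to $0$ with $\epsilon$. ∎

### Line bundles

Let $\mathcal B=C(\Omega)$ be the $C^*$-algebra of bounded uniformly continuous functions on $\mathbb R^n$. The compact space $\Omega$ contains $\mathbb R^n$ densely. For $Z$ compact metric, a map from $\mathbb R^n\times Z$ to a metric space extends continuously to $\Omega\times Z$ exactly when it is uniformly continuous with relatively compact range.

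Composition with $\chi$ is an endomorphism $\chi^*$ of $\mathcal B$. The linear homotopies above show that it is an isomorphism on $K_0(\mathcal B)=K^0(\Omega)$.

For continuous antisymmetric $\tau$ satisfying (5), let $\mathcal L_\tau$ be the $\mathcal B$-module of bounded functions $u$ with
$$\sup_x|u(x+h)-e^{i\pi\tau(x,x+h)}u(x)|\to0\qquad(h\to0).$$
Split $\mathbb Z^n$ into finitely many sets $\Gamma_j$, on each of which the translates of $\phi$ have disjoint supports. By (5), the functions
$$e_j(x)=\sum_{k\in\Gamma_j}\phi(x-k)e^{i\pi\tau(k,x)}$$
belong to $\mathcal L_\tau$, and $\sum|e_j|^2=1$.

For any finite family with these two properties, each $u\in\mathcal L_\tau$ equals $\sum e_j(\bar e_ju)$, with $\bar e_ju\in\mathcal B$. So $\mathcal L_\tau$ is the line bundle over $\Omega$ given by the rank-one projection $(\bar e_ie_j)$. Taking products and pull-backs of such families gives
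$$\mathcal L_\tau\otimes\mathcal L_{\tau'}=\mathcal L_{\tau+\tau'},\qquad\chi^*\mathcal L_\sigma=\mathcal L_\sigma\otimes\mathcal L_\kappa. \tag{6}$$
Condition (iii) says that some positive power of $\mathcal L_\kappa$ is trivial. By Lemma 1, $\mathcal L_\kappa$ itself is then trivial.

## 3. Localized spaces and cancellation

A *configuration* is a family $X=(x_i)_{i\in I}$ in $\mathbb R^n$ with a uniformly bounded number of members in each unit ball. A *band operator* between two configurations is a matrix $\ell^2(I)\to\ell^2(I')$ with bounded entries that vanish when $|x_i-x'_j|$ exceeds some constant. A *local operator* is a norm limit of band operators.

A *localized space* is a pair $(X,p)$, where $p$ is a local orthogonal projection on $\ell^2(I)$. Morphisms $(X,p)\to(X',p')$ are local operators $a=p'ap$. If a morphism is invertible between the ranges, then its inverse and its unitary polar part are morphisms, by functional calculus for $a^*a$.

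Let $\mathbf 1_M=(M\mathbb Z^n,1)$. Its endomorphism algebra is isomorphic to the uniform Roe algebra
$$\mathcal A=\ell^\infty(\mathbb Z^n)\rtimes\mathbb Z^n.$$
Every configuration injects with bounded displacement into finitely many copies of $M\mathbb Z^n$. Hence, for each $M$, the functor $\operatorname{Hom}(\mathbf 1_M,\cdot)$ identifies localized spaces with finitely generated projective right $\mathcal A$-modules. Using $M=1$, we identify their Grothendieck group with $K_0(\mathcal A)$.

Let $\Lambda=\frac12\mathbb Z^n$, and fix a Schwartz function $\gamma$ such that $Df=(\langle f,\gamma_\lambda\rangle)_{\lambda\in\Lambda}$ is an isometry $H\to\ell^2(\Lambda)$. Any $\gamma\in C_c^\infty((-1,1)^d)$ with $\sum_{k\in\mathbb Z^d}|\gamma(t-k/2)|^2=2^{-d}$ will do. The entries of $DD^*$ decay rapidly off the diagonal, so we have localized spaces
$$E=\big((\lambda)_{\lambda\in\Lambda},\,DD^*\big),\qquad E_\chi=\big((\chi(\lambda))_{\lambda\in\Lambda},\,DD^*\big).$$

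**Lemma 3.** *If a localized space $E'$ satisfies $[E']=[E]$ in $K_0(\mathcal A)$, then $E'\cong E$.*

*Proof.* For a large integer $M$, Schur's test shows that the Gram matrix of $(\gamma_\lambda)_{\lambda\in M\mathbb Z^n}$ is invertible. So the morphism $\mathbf 1_M\to E$, $\delta_\lambda\mapsto D\gamma_\lambda$, splits. Also $\mathbf 1_M\cong\mathbf 1_{2M}^{\,r}$ with $r=2^n\ge n+1$. Thus the module $V=\operatorname{Hom}(\mathbf 1_{2M},E)$ has the form $V_0\oplus\mathcal A^r$.

Rieffel proved that a crossed product by $\mathbb Z$ raises topological stable rank by at most one, and that Bass stable rank is at most topological stable rank [Ri1, Theorems 7.1 and 2.3]. Invertibles are dense in $\ell^\infty$, so $\mathcal A$ has Bass stable rank at most $n+1\le r$. Explicitly, if $a_1,\dots,a_{r+1}$ generate $\mathcal A$ as a left ideal, then so do $a_i+t_ia_{r+1}$, $1\le i\le r$, for suitable $t_i$.

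Suppose $V\oplus\mathcal A\cong V'\oplus\mathcal A$, and let $e=(v,a_1,\dots,a_r,a)$ correspond to $(0,1)$. Some functional takes the value $1$ at $e$, say
$$\ell(v)+\sum b_ia_i+ba=1.$$
Apply the stable rank property with $a_{r+1}=\ell(v)+ba$. After the resulting elementary automorphism of $V\oplus\mathcal A$, the coordinates $a_1,\dots,a_r$ of $e$ generate $\mathcal A$ as a left ideal. A second elementary automorphism makes the last coordinate $1$, and a third clears all the others. Hence $V'\cong(V\oplus\mathcal A)/e\mathcal A\cong V$.

The same argument cancels any finite number of copies of $\mathcal A$, one at a time. ∎

## 4. An index for localized spaces

### Definition

For a configuration $X$, consider bounded uniformly continuous maps $\xi:\mathbb R^n\to\ell^2(I)$. Say that $\xi$ has *radius* $R$ if $\xi_i(x)=0$ whenever $|x_i-x|>R$. Let $\mathcal M(X)$ be the uniform closure of the maps of finite radius. It is a Hilbert $\mathcal B$-module on which local operators act pointwise.

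Given $R$, take a real $\zeta\in C_c^\infty$ equal to $1$ on the ball of radius $R$. Split $I$ into finitely many sets $I_l$, so separated that
$$\eta_l(x)=\sum_{i\in I_l}\zeta(x_i-x)\delta_i$$
has at most one nonzero term. Every $\xi$ of radius $R$ satisfies
$$\xi=\sum_l\langle\xi,\eta_l\rangle\eta_l. \tag{7}$$
So $\mathcal M(X)$ is countably generated. Formula (7) also identifies its compact operators. They are the uniform limits of bounded uniformly continuous matrix families $k(x)$ supported in $|x_i-x|,|x_j-x|\le R$ for some $R$.

Let $c:\mathbb R^n\to M_{2^{d-1}}(\mathbb C)$ be Clifford multiplication between the half-spinor spaces. It is real linear, with $c(v)^*c(v)=|v|^2$. We suppress the factor $\mathbb C^{2^{d-1}}$ from the notation. Put $b(v)=c(v)/\langle v\rangle$, where $\langle v\rangle=(1+|v|^2)^{1/2}$. Then
$$\|b(v)-b(v')\|\le2|v-v'|/\langle v\rangle. \tag{8}$$

Call $f:\mathbb R^n\times\mathbb R^n\to\mathbb R^n$ *admissible* if:

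- $f(x,0)=0$, and $f(x,y)$ is Lipschitz in $y$, uniformly in $x$;
- $|f(x,y)|\ge\delta|y|$ for $|y|\ge R$, for some $\delta,R>0$;
- $f$ is uniformly continuous on each set $\{|y|\le R'\}$.

Let $F_f$ act on $\mathcal M(X)$ by the diagonal matrices with entries $b(f(x,x_i-x))$. It is unitary modulo compact operators. By (8), its commutator with a band operator has entries $O(\langle x_i-x\rangle^{-1})$, and so is compact. Hence $pF_fp$ is Fredholm on $p\mathcal M(X)$, and we define
$$\Theta_f(X,p)=\operatorname{ind}(pF_fp)\in K^0(\Omega).$$
This is additive and invariant under isomorphism.

It is also constant along a path $f_t$ that is admissible with uniform constants and uniformly continuous in $(t,x,y)$ for bounded $y$. Indeed, the same estimates give a Fredholm operator over $C([0,1],\mathcal B)$.

Write $\Theta$ for the index with $f(x,y)=y$.

**Proposition 4.** *The map $\Theta:K_0(\mathcal A)\to K^0(\Omega)$ is an isomorphism.*

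*Proof.* We use equivariant Bott periodicity [Ka, §5]: for $\Gamma=\mathbb Z^n$ acting by translations, the dual Dirac class in $KK^\Gamma(\mathbb C,C_0(\mathbb R^n))$, defined by multiplication by $b$, is invertible.

Tensor this class with $\ell^\infty(\Gamma)$ and pass to crossed products. It follows that $[p]\mapsto\operatorname{ind}(pbp)$ is an isomorphism from $K_0(\mathcal A)$ to $K_0(\mathcal D)$, where
$$\mathcal D=(\ell^\infty(\Gamma)\otimes C_0(\mathbb R^n))\rtimes\Gamma.$$
(To respect separability hypotheses, apply the theorem to separable invariant unital subalgebras of $\ell^\infty(\Gamma)$ and take the direct limit.)

Represent $\mathcal D$ on $\mathcal M(\mathbb Z^n)$. Let $\Gamma$ shift the index $k$, and let $a\otimes\zeta$ act diagonally by $a(k)\zeta(k-x)$. This is faithful on the coefficient algebra, and taking diagonals implements the canonical faithful expectation. So the representation is faithful.

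Its range is the algebra of compact operators described above. Since $\mathcal M(\mathbb Z^n)$ is full, it is a Morita equivalence between $\mathcal D$ and $\mathcal B$. The multiplier $b$ acts by $b(k-x)$, so the resulting isomorphism is $\Theta$. ∎

### The index of $L^2(\mathbb R^d)$

**Proposition 5.** *We have $\Theta(E)=m[\mathcal L_\sigma]$ for a nonzero integer $m$.*

*Proof.* A bounded subset of $\ell^2$ is relatively compact exactly when its tails are uniformly small. Hence $D^*$ identifies $DD^*\mathcal M(\Lambda)$ with the uniformly continuous maps $\xi:\mathbb R^n\to H$ for which $\{\rho(x)^*\xi(x)\}$ is relatively compact.

We have $\rho(x+h)=e^{-i\pi\sigma(x,x+h)}\rho(x)\rho(h)$. So $u(x)\rho(x)f$ is such a map whenever $u\in\mathcal L_\sigma$ and $f\in H$. Conversely, the coefficients of $\rho(x)^*\xi(x)$ in an orthonormal basis lie in $\mathcal L_\sigma$, and the expansion converges uniformly by compactness. Thus $\xi\mapsto\rho(x)^*\xi(x)$ identifies our module with $\mathcal L_\sigma\otimes H$.

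Define the isometry $D_xf=(\langle f,\gamma_{\lambda-x}\rangle)_\lambda$, and put $b_x=\operatorname{diag}b(\lambda-x)$. Under this identification the Fredholm operator acts pointwise by the $\Lambda$-periodic family $G_x=D_x^*b_xD_x$. We have
$$G_x-G_0=D_x^*\big(b_xD_xD^*-D_xD^*b_0\big)D.$$
The middle matrix has entries $(b(\lambda-x)-b(\mu))\langle\gamma_\mu,\gamma_{\lambda-x}\rangle$. They are continuous in $x$, and by (8) they are $O(\langle\mu\rangle^{-1}\langle\lambda-\mu\rangle^{-n-1})$ locally uniformly in $x$. So this matrix is compact and norm continuous in $x$.

Since $D_x^*$ is strongly continuous, $G_x-G_0$ is a norm continuous periodic family of compact operators. It is therefore compact on $\mathcal L_\sigma\otimes H$. Evaluation at $x=0$ shows that $G_0$ is Fredholm, and so
$$\Theta(E)=\operatorname{ind}(1\otimes G_0)=(\operatorname{ind}G_0)[\mathcal L_\sigma].$$
If $\operatorname{ind}G_0$ were zero, Proposition 4 would give $[E]=0$. Lemma 3 would then give $E=0$, which is false. ∎

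### Behaviour under quasi-isometries

Although $\mathbb R^n$ is contractible, $\Omega$ is not. The next lemma supplies the uniform homotopy we need.

**Lemma 6.** *Let $Y$ be a path component of the space of based continuous maps $S^{n+4}\to S^{n+4}$, with the uniform metric. Every continuous map $F:\Omega\to Y$ is homotopic to a constant.*

*Proof.* By Serre's theorem [Se], $\pi_{k+j}(S^k)$ is finite for $0<j<k-1$. So $\pi_j(Y)=\pi_{n+4+j}(S^{n+4})$ is finite for $1\le j\le n+1$.

Take a cubical grid in $\mathbb R^n$ such that $F$ oscillates by less than $1/4$ on each cube. Replace the vertex values by nearest points of a finite $1/4$-net in $F(\Omega)$. Interpolate multilinearly in $\mathbb R^{n+5}$. The interpolant is within $1/2$ of $F$, so we can project it radially to the sphere. This gives a map $F_1$, homotopic to $F$ over $\Omega$ by normalized linear interpolation. Up to translation, $F_1$ has only finitely many restrictions to cubes.

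Choose any continuous homotopy $h:\mathbb R^n\times[0,1]\to Y$ from $F_1$ to a constant. By induction on $j=0,\dots,n$, we arrange that $h$ has only finitely many restrictions, up to translation, to the sets $e\times[0,1]$ with $e$ a $j$-cell.

At stage $j$ there are only finitely many restrictions to $\partial(e\times[0,1])$. Each has at most $|\pi_{j+1}(Y)|$ extensions, up to homotopy relative to the boundary. Fix a representative of each class, and deform $h$ to the appropriate representative on each $e\times[0,1]$. The homotopy extension property extends this deformation to $\mathbb R^n\times[0,1]$, keeping the two ends fixed.

After stage $n$, the map $h$ is uniformly continuous with compact range. So it extends to $\Omega\times[0,1]$. ∎

**Proposition 7.** *We have $\chi^*\Theta(E_\chi)=\deg\chi\cdot\Theta(E)$.*

*Proof.* Write $p=DD^*$.

*Step 1: pull back.* By (3), composition with $\chi$ maps $\mathcal M((\chi(\lambda))_\lambda)$ into $\mathcal M(\Lambda)$. If the $\eta_l$ for the first configuration are built with a large enough radius, then the $\eta_l\circ\chi$ satisfy (7) for all elements of $\mathcal M(\Lambda)$ of a given radius. So $\mathcal M(\Lambda)$ is the pull-back module. By naturality of the index,
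$$\chi^*\Theta(E_\chi)=\Theta_f(E),\qquad f(x,y)=\chi(x+y)-\chi(x).$$

*Step 2: make $f$ homogeneous.* Choose $R$ as in the definition of admissibility. For $0\le t\le1$ put
$$f_t(x,y)=r\,f(x,y/r),\qquad r=\max(1,t|y|/R).$$
This path is admissible with uniform constants, so $\Theta_f=\Theta_{f_1}$. For $|y|\ge R$, the map $f_1$ agrees with
$$\tilde f(x,y)=\frac{|y|}{R}\,f\Big(x,\frac{Ry}{|y|}\Big),$$
which extends to a proper continuous map $\Omega\times\mathbb R^n\to\mathbb R^n$.

*Step 3: reduce to a symbol class.* To $a\in C(\Omega\times S^{n-1})$ associate the diagonal operator with entries $a\big(x,\frac{\lambda-x}{|\lambda-x|}\big)$, cut off smoothly near $\lambda=x$. By uniform continuity of $a$, it commutes with local operators modulo compact operators. Compression by $p$ is therefore a unital $*$-homomorphism modulo compact operators. Its index map is a homomorphism
$$\iota:K^1(\Omega\times S^{n-1})\to K^0(\Omega),$$
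and $\Theta_f(E)=\iota[c(\tilde f/|\tilde f|)]$.

A unitary matrix depending only on $x$ commutes with $p$, so it has index zero. Thus $\iota$ vanishes on the image of the first map in the exact sequence for the ball and its boundary,
$$K^1(\Omega)\to K^1(\Omega\times S^{n-1})\xrightarrow{\ \partial\ }K^0(\Omega\times\mathbb R^n).$$
Hence $\iota$ factors through the image of $\partial$.

Let $\beta\in K^0(\mathbb R^n)$ be the boundary class of $c|_{S^{n-1}}$. By naturality, $\partial[c(\tilde f/|\tilde f|)]=\tilde f^*\beta$. It remains to prove
$$\tilde f^*\beta=\deg\chi\cdot(1\times\beta). \tag{9}$$

*Step 4: stabilize.* Extend $\tilde f(x,\cdot)\times\mathrm{id}_{\mathbb R^4}$ to the one-point compactification. This is a continuous family, indexed by $\Omega$, of based self-maps of $S^{n+4}$. They have degree $\deg\chi$, because $f_t(x,\cdot)$ is a proper homotopy.

By Lemma 6 the family is homotopic to a constant family of that degree. So, for a generator $\beta'$ of $K^0(\mathbb R^4)$,
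$$\tilde f^*\beta\times\beta'=\deg\chi\cdot(1\times\beta\times\beta').$$
Multiplication by $\beta'$ is injective by Bott periodicity. This proves (9). ∎

**Proposition 8.** *We have $E_\chi\cong E$ if and only if $\chi$ is coarsely symplectic.*

*Proof.* By Lemma 3, Proposition 4 and the injectivity of $\chi^*$, the isomorphism holds exactly when $\chi^*\Theta(E_\chi)=\chi^*\Theta(E)$. By Propositions 5 and 7 and by (6), this reads
$$\deg\chi\cdot m[\mathcal L_\sigma]=m[\mathcal L_\sigma\otimes\mathcal L_\kappa]. \tag{10}$$
If $\chi$ is coarsely symplectic, then $\deg\chi=1$ and $\mathcal L_\kappa$ is trivial by Lemma 1. So (10) holds.

Conversely, taking ranks in (10) gives $\deg\chi=1$. Taking determinant line bundles then shows that $\mathcal L_{|m|\kappa}$ is trivial. This is condition (iii) of Lemma 1. ∎

## 5. Equivalence of (a), (b) and (c)

Clearly (c) and (d) each imply (b).

**(b)⇒(a).** Let $T$ be as in (b). Expanding $\gamma_\lambda$ and $\gamma_\mu$ by (1), and using (3), gives
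$$|\langle T\gamma_\lambda,\gamma_\mu\rangle|\le C(1+|\mu-\chi(\lambda)|)^{-\theta}.$$
Since $\theta>n$, Schur's test shows that $DTD^*$ is a morphism $E_\chi\to E$. It is invertible between the ranges, so Proposition 8 gives (a).

**(a)⇒(c).** By Proposition 8 and polar decomposition, there is a unitary $U_0$ on $H$ such that $DU_0D^*$ is a morphism $E_\chi\to E$. By the previous paragraph, any unitary with the decay in (b) also has this property. We show that every such $U_0$ is a norm limit of operators with the decay in (c). Close approximants are automatically invertible.

Approximate $DU_0D^*$ by a matrix $a=(a_{\mu\lambda})$ with bounded entries, supported in $|\mu-\chi(\lambda)|\le R$. Approximate $\gamma$ in the Schwartz topology by a finite Hermite sum $\gamma'$. Its analysis operator $D'$ approximates $D$ in norm, by Schur's test for the Gram matrix of $\gamma-\gamma'$. So $T=D'^*aD'$ approximates $U_0$.

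Now $|\langle g_z,\gamma'_\lambda\rangle|$ is at most a polynomial in $|z-\lambda|$ times $e^{-\pi|z-\lambda|^2/2}$. Since $\pi>3$,
$$|\langle Tg_z,g_w\rangle|\le C\sum_{|\mu-\chi(\lambda)|\le R}e^{-\frac32(|z-\lambda|^2+|w-\mu|^2)}.$$
For the terms in this sum, $|w-\chi(z)|\le|w-\mu|+L|z-\lambda|+C$. This holds for the original $\chi$ as well as for its smoothing. By Cauchy–Schwarz,
$$\frac{|w-\chi(z)|^2}{1+L^2}\le\frac54\big(|z-\lambda|^2+|w-\mu|^2\big)+C'.$$
The remaining factor $e^{-\frac14(|z-\lambda|^2+|w-\mu|^2)}$ has a uniformly bounded sum. This proves (c) and the first approximation statement.

## 6. A unitary Oka principle and the proof of (d)

Taking the polar part of the operator $T$ above guarantees only some exponential rate of decay. We now raise that rate indefinitely by small changes that preserve unitarity.

Consider matrices $a=(a_{ij})_{i,j\in\mathbb Z^n}$ whose entries are bounded operators on a fixed Hilbert space. For a product $K\subset\mathbb R^n$ of compact intervals, possibly degenerate, put
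$$\|a\|_K=\sum_{k\in\mathbb Z^n}\Big(\max_{y\in K}e^{y\cdot k}\Big)\sup_j\|a_{j+k,j}\|.$$
The matrices of finite norm form a unital Banach algebra $W(K)$. The adjoint maps $W(K)$ isometrically onto $W(-K)$. The algebra $W^\infty=\bigcap_KW(K)$ is dense in each $W(K)$.

Fix self-adjoint idempotents $P,Q\in W^\infty$. Call $u\in PW(K)Q$ *invertible over $K$* if there is $u^{-1}\in QW(K)P$ with $u^{-1}u=Q$ and $uu^{-1}=P$. This is an open condition, and inversion is continuous. When $K=-K$, call $u$ *unitary* if $u^{-1}=u^*$.

**Proposition 9.** *Every unitary in $PW(\{0\})Q$ is a limit in $W(\{0\})$ of unitaries in $PW^\infty Q$.*

We use Graves' theorem [Gr]: a $C^1$ map of real Banach spaces whose derivative at a point is onto maps neighbourhoods of that point to neighbourhoods of its image.

We enlarge one side of the box at a time. Fix a box $K'\subset\mathbb R^{n-1}$, and write $W[a,b]=W([a,b]\times K')$ and $W[b]=W[b,b]$. For $a\le b\le c$ we have two facts.

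*Gluing.* We have $W[a,c]=W[a,b]\cap W[b,c]$. An element invertible over both intervals is invertible over $[a,c]$, because its two inverses agree in $W[b]$.

*Splitting.* Every element of $QW[b]Q$ close to $Q$ equals $s_+s_-^{-1}$, with $s_+$ close to $Q$ in $QW[b,c]Q$ and $s_-$ close to $Q$ in $QW[a,b]Q$. Indeed, the part of an element of $W[b]$ on the diagonals with $k_1<0$ lies in $W[b,c]$, and the rest lies in $W[a,b]$. Compressing by $Q$ shows that the derivative $(x_+,x_-)\mapsto x_+-x_-$ is onto, so Graves' theorem applies.

**Lemma 10.** *Every $u$ invertible over $[a,b]$ is a limit in $W[a,b]$ of elements invertible over $[a,c]$.*

*Proof.* Multiplying the $k$-th diagonal by $e^{tk_1}$ is an isometric algebra isomorphism $\Delta_t:W[t]\to W[0]$. The idempotents $\Delta_tP$ and $\Delta_tQ$ depend continuously on $t$. A continuous path of idempotents in a Banach algebra is obtained by conjugating with a continuous path of invertibles. So there is a continuous path of invertible elements
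$$v_t\in(\Delta_tP)\,W[0]\,(\Delta_tQ),\qquad b\le t\le c,\qquad v_b=\Delta_bu.$$

For fixed $t$, approximate $\Delta_t^{-1}v_t$ and its inverse in $W[t]$ by $w\in PW^\infty Q$ and $w'\in QW^\infty P$. Then $w'w-Q$ and $ww'-P$ have norm less than $1$ in $W[t]$. By dominated convergence the same holds over a small interval around $t$, so $w$ is invertible over that interval.

By compactness we obtain $b=t_0<\dots<t_N=c$ and $w_1,\dots,w_N\in PW^\infty Q$, with $w_j$ invertible over $[t_{j-1},t_j]$ and $\Delta_tw_j$ as close as we wish to $v_t$ there. Put $w_0=u$. We may then assume
$$\|w_{j+1}^{-1}w_j-Q\|_{W[t_j]}<1\qquad(0\le j<N).$$

We construct $u_j$, invertible over $[a,t_j]$, such that $w_j^{-1}u_j$ lies in the identity component of the invertible group of $QW[t_j]Q$. Start with $u_0=u$.

Given $u_j$, the element $w_{j+1}^{-1}u_j$ also lies in that component, so it is a finite product of exponentials. Approximate the exponents by elements of $QW^\infty Q$. This gives a product $e$ of exponentials of such elements, with $e^{-1}w_{j+1}^{-1}u_j$ arbitrarily close to $Q$ in $W[t_j]$. Split this element as $s_+s_-^{-1}$ for the intervals $[a,t_j]$ and $[t_j,t_{j+1}]$, and set
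$$u_{j+1}=u_js_-=w_{j+1}es_+.$$
By gluing, $u_{j+1}$ is invertible over $[a,t_{j+1}]$. The element $w_{j+1}^{-1}u_{j+1}=es_+$ lies in the identity component at $t_{j+1}$. Finally, $u_{j+1}$ can be made arbitrarily close to $u_j$ in $W[a,t_j]$. So $u_N$ is the required approximant. ∎

**Lemma 11.** *Let $K'=-K'$ and $0\le b\le c$. Every unitary $u\in PW[-b,b]Q$ is a limit in $W[-b,b]$ of unitaries in $PW[-c,c]Q$.*

*Proof.* By Lemma 10, approximate $u$ in $W[0,b]$ by an element $w$ invertible over $[0,c]$. Then $w^*w$ is self-adjoint and close to $Q$ in $W[0]$.

Consider $s\mapsto s^*s$, from $QW[0,c]Q$ to the self-adjoint part of $QW[0]Q$. Its derivative at $Q$ is $x\mapsto x+x^*$. This is onto, since a self-adjoint $h$ is the image of $Q(h_{k_1<0}+\frac12h_{k_1=0})Q$, where the subscripts select diagonals. By Graves' theorem, $w^*w=s^*s$ with $s$ close to $Q$ in $W[0,c]$.

Put $v=ws^{-1}$. It is invertible over $[0,c]$, and $v^*v=Q$ in $W[0]$. Hence $v^*=v^{-1}\in W[0,c]$, that is, $v\in W[-c,0]$. So $v$ is a unitary in $PW[-c,c]Q$. Moreover
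$$\|v-u\|_{W[-b,b]}\le\|v-u\|_{W[0,b]}+\|v^{-1}-u^{-1}\|_{W[0,b]},$$
which can be made arbitrarily small. ∎

*Proof of Proposition 9.* Let $u_0$ be the given unitary, and put $K_j=[-j,j]^n$. Apply Lemma 11 in each coordinate in turn. This gives unitaries $u_j\in PW(K_j)Q$ with $\|u_{j+1}-u_j\|_{K_j}<2^{-j-1}\epsilon$. They converge in every $W(K)$ to a unitary, which is within $\epsilon$ of $u_0$ in $W(\{0\})$. ∎

**Proof of (c)⇒(d).** Let $Vf(z)=\langle f,g_z\rangle$ and $I_j=j+[0,1)^n$. Define isometries $H\to\ell^2(\mathbb Z^n;L^2(\mathbb R^n))$ by
$$Jf=(1_{I_j}Vf)_j,\qquad J_\chi f=(1_{\chi^{-1}(I_j)}Vf)_j.$$
Let $T$ be as in (c), and put $P=JJ^*$, $Q=J_\chi J_\chi^*$ and $t=JTJ_\chi^*$. The entries of these matrices are integral operators with kernel $\langle g_z,g_w\rangle$ or $\langle Tg_z,g_w\rangle$, restricted to sets of uniformly bounded diameter. By (3), their norms are $O(e^{-\delta|i-j|^2})$ for some $\delta>0$. So $P,Q,t\in W^\infty$.

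The operator $a=t^*t+1-Q\in W^\infty$ is positive and invertible. We check that $a^{-1/2}\in W(\{0\})$, by the Combes–Thomas argument. Multiplying the $k$-th diagonal of $a$ by $e^{i\zeta\cdot k}$ gives an entire periodic operator function $a(\zeta)$. For real $\zeta$ it is conjugate to $a$ by a diagonal unitary. So $a(\zeta)^{-1/2}$ is holomorphic for small $|\operatorname{Im}\zeta|$. Its Fourier coefficients, which are the diagonals of $a^{-1/2}$, therefore decay exponentially.

Thus $ta^{-1/2}=JT|T|^{-1}J_\chi^*$ is a unitary in $PW(\{0\})Q$. Proposition 9 approximates it by a unitary $u\in PW^\infty Q$. Then $U=J^*uJ_\chi$ is unitary on $H$, and
$$|\langle Ug_z,g_w\rangle|\le C\sum_{i,j}e^{-\delta|w-i|^2}\,\|u_{ij}\|\,e^{-\delta|j-\chi(z)|^2}\le C_Ne^{-N|w-\chi(z)|}$$
for every $N$. This proves (d).

The operator $U$ can be taken arbitrarily close in norm to $T|T|^{-1}$, which is close to $U_0$ when $T$ is. This proves the second approximation statement. Together with Lemma 2, it completes the proof of Theorem A. ∎

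## 7. Proofs of Corollary B and Theorem C

By (1),
$$\langle T_1T_2g_z,g_w\rangle=\int\langle T_2g_z,g_v\rangle\langle T_1g_v,g_w\rangle\,dv.$$
For quasi-isometries $\chi_1,\chi_2$ we also have
$$|w-\chi_1\chi_2(z)|\le|w-\chi_1(v)|+L|v-\chi_2(z)|+C.$$
So if $T_1$ and $T_2$ have rapid decay along $\chi_1$ and $\chi_2$, then $T_1T_2$ has rapid decay along $\chi_1\chi_2$. Likewise $T_1^*$ has rapid decay along a quasi-inverse of $\chi_1$. Both statements also hold for decay $e^{-\varepsilon r^{1/s}}$, with a change of $\varepsilon$.

**Proof of Corollary B.** By these rules, $T$ has the stated decay along $\chi$ exactly when $U^*T$ has it along the identity. Rapid decay along the identity characterizes $\operatorname{Op}S^0_{0,0}$ [Ta, GR]. Decay $e^{-\varepsilon r^{1/s}}$ along the identity characterizes the stated Gevrey symbols [GR], [CNR2, §§3–4]. This proves parts 1 and 2.

For part 3, the phase $\Phi$ generates a tame map $\chi$, to which Theorem A applies. By [CGNR, §4], every operator with rapid decay along this $\chi$ has the form (2) with $a\in S^0_{0,0}$. ∎

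**Proof of Theorem C.** Let $\vartheta$ be a $*$-automorphism of $\Psi$, and let $e_z\in\Psi$ be the projection onto $g_z$.

*It is implemented by a unitary.* We have $e_0\Psi e_0=\mathbb Ce_0$, so the projection $\vartheta(e_0)$ has the same property. Since $\Psi$ is weakly dense in $B(H)$, this projection has rank one. Let $h$ be a unit vector in its range. The identity $e_0A^*Ae_0=\|Ag\|^2e_0$ shows that $Ag\mapsto\vartheta(A)h$ is isometric. Its domain and range are dense, so it extends to a unitary $U$, and $\vartheta(A)=UAU^*$. This determines $U$ up to a scalar.

*The unitary has rapid decay along some map.* The algebra $\Psi$ is a Fréchet space under the seminorms $\sup\langle w-w'\rangle^N|\langle Ag_{w'},g_w\rangle|$, and it embeds continuously in $B(H)$. By the closed graph theorem, $\vartheta$ is continuous. The family $(e_z)$ is bounded in $\Psi$, hence so is $(\vartheta(e_z))$. With $F_z(w)=|\langle Ug_z,g_w\rangle|$, this says
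$$F_z(w)F_z(w')\le C_N\langle w-w'\rangle^{-N}.$$
The function $F_z$ is continuous and vanishes at infinity. Let $\chi(z)$ be a point where it attains its maximum. Then
$$F_z(w)^2\le C_N\langle w-\chi(z)\rangle^{-N}.$$
So $U$ has rapid decay along $\chi$. In the same way, $U^*$ has rapid decay along a map $\psi$.

*The map is coarsely symplectic.* For $|z-z'|\le1$,
$$e^{-\pi/2}\le|\langle Ug_z,Ug_{z'}\rangle|\le\int F_zF_{z'}\le C\langle\chi(z)-\chi(z')\rangle^{-1}.$$
Hence $\chi$ satisfies the upper bound in (3), and so does $\psi$.

Since $\int F_z^2=1$, the uniform decay gives $F_z(\chi(z))\ge\delta>0$. Therefore
$$\delta\le|\langle U^*g_{\chi(z)},g_z\rangle|\le C\langle z-\psi\chi(z)\rangle^{-1}.$$
So $\psi\chi$ is at bounded distance from the identity, and by symmetry so is $\chi\psi$. Thus $\chi$ is a quasi-isometry. By Theorem A it is coarsely symplectic.

*The group isomorphism.* The bound $F_z(\chi(z))\ge\delta$ shows that any other map along which $U$ has rapid decay is at bounded distance from $\chi$. By the composition rule, $\vartheta\mapsto[\chi]$ is therefore a well-defined homomorphism. Its kernel consists of the $\vartheta$ with $U\in\Psi$, which are the inner automorphisms.

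The composition rule also shows that every unitary with rapid decay along a quasi-isometry normalizes $\Psi$. By Theorem A(d), every coarsely symplectic map occurs. ∎

## References

[Bl] B. Blackadar, *K-Theory for Operator Algebras*, 2nd ed., Cambridge University Press, 1998.

[Bo] J.-M. Bony, Evolution equations and generalized Fourier integral operators, in *Advances in Phase Space Analysis of Partial Differential Equations*, Birkhäuser, 2009.

[Bost] J.-B. Bost, Principe d'Oka, K-théorie et systèmes dynamiques non commutatifs, *Invent. Math.* 101 (1990).

[CGNR] E. Cordero, K. Gröchenig, F. Nicola, L. Rodino, Wiener algebras of Fourier integral operators, *J. Math. Pures Appl.* 99 (2013); arXiv:1201.4079.

[CGPT] E. Cordero, G. Giacchi, E. Pucci, S. I. Trapasso, Sparse Gabor representations of metaplectic operators: controlled exponential decay and Schrödinger confinement, *Adv. Math.* 490 (2026), 110828; corrigendum, arXiv:2611.26642.

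[CNR1] E. Cordero, F. Nicola, L. Rodino, Exponentially sparse representations of Fourier integral operators, *Rev. Mat. Iberoam.* 31 (2015).

[CNR2] E. Cordero, F. Nicola, L. Rodino, Gabor representations of evolution operators, *Trans. Amer. Math. Soc.* 367 (2015); arXiv:1209.0945.

[CNR3] E. Cordero, F. Nicola, L. Rodino, Wave packet analysis of Schrödinger equations in analytic function spaces, *Adv. Math.* 278 (2015); arXiv:1310.5904.

[DS] J. J. Duistermaat, I. M. Singer, Order-preserving isomorphisms between algebras of pseudo-differential operators, *Comm. Pure Appl. Math.* 29 (1976).

[FA] C. Fanning, M. Aktas, The K-theory of uniform Roe algebras for coarse structures generated by finite-rank free abelian subgroups, arXiv:2609.06305.

[Gr] L. M. Graves, Some mapping theorems, *Duke Math. J.* 17 (1950).

[GR] K. Gröchenig, Z. Rzeszotnik, Banach algebras of pseudodifferential operators and their almost diagonalization, *Ann. Inst. Fourier* 58 (2008).

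[Ka] G. G. Kasparov, Equivariant KK-theory and the Novikov conjecture, *Invent. Math.* 91 (1988).

[Ku] P. Kuchment, Tight frames of exponentially decaying Wannier functions, arXiv:0807.1342.

[MV] D. Martínez, F. Vigolo, A rigidity framework for Roe-like algebras, arXiv:2403.13624.

[Ri1] M. A. Rieffel, Dimension and stable rank in the K-theory of C\*-algebras, *Proc. London Math. Soc.* 46 (1983).

[Ri2] M. A. Rieffel, The cancellation theorem for projective modules over irrational rotation C\*-algebras, *Proc. London Math. Soc.* 47 (1983).

[Se] J.-P. Serre, Homologie singulière des espaces fibrés, *Ann. of Math.* 54 (1951).

[Si] J.-C. Sikorav, Growth of a primitive of a differential form, *Bull. Soc. Math. France* 129 (2001).

[Ta] D. Tataru, Phase space transforms and microlocal analysis, in *Phase Space Analysis of Partial Differential Equations*, Vol. II, Scuola Normale Superiore, Pisa, 2004.

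[Wh] K. Whyte, Amenability, bi-Lipschitz equivalence, and the von Neumann conjecture, *Duke Math. J.* 99 (1999).
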